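\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Prot}{\mathcal{P}_{\mathrm{rot}}}
\newcommand{\Pml}{\mathcal{P}_{\mathrm{ml}}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\EE}{\mathbb{E}}

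\title{Preconditioning by damping for optimal control of wave equations\\ and its sharp simulation complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many wave simulations are needed to solve a discrete wave optimal control problem in which the control and the observation act on the same set. This set may be the whole domain, any subdomain or any part of the boundary. The medium, the spatial mesh, the time horizon and the regularization parameter are arbitrary. A simulation is a forward or adjoint solve over $n$ time steps, with a passive damping term of one's choice on the control set. We construct an explicit damper with which the conjugate gradient method reaches relative accuracy $\epsilon$ in $(4/\pi^2+o(1))\ln n\,\ln(2/\epsilon)$ simulations. We then prove that, for fixed $\epsilon$, every method that combines such simulations through operations in time of moderate norm needs $(4/\pi^2-o(1))\ln n\,\ln(1/(4\epsilon))$ of them in the worst case. The lower bound comes from an inequality of Bode--Fano type. A second preconditioner, built from $\mathcal{O}(\log n)$ constant dampers, gives a condition number bounded by an absolute constant. For the explicit leap-frog scheme with $m$ spatial unknowns, it solves the control problem in $\mathcal{O}(mn\log n\log(1/\epsilon))$ operations, without Helmholtz solves or fast transforms in space. Both preconditioners also have parallel-in-time versions.
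\end{abstract}

\section{Introduction}

A basic aim in optimization with partial differential equations is to solve a control problem at the cost of a few simulations of the state equation, whatever the mesh and the regularization parameter. In this work, we study this aim for wave equations. Our model problem \cite{Lions} is
\begin{equation}\label{eq:cost}
\min_{y,u}\ \frac12\|y-y_d\|^2_{L^2(\Omega_c\times(0,T))}+\frac{\gamma}{2}\|u\|^2_{L^2(\Omega_c\times(0,T))},
\end{equation}
subject to
\begin{equation}\label{eq:wave}
a_0(x)\,y_{tt}-\nabla\cdot(a_1(x)\nabla y)=f+\mathbf 1_{\Omega_c}u\qquad\text{in }\Omega\times(0,T),
\end{equation}
with given initial and boundary conditions. Here $\gamma>0$, the coefficients are positive and may be discontinuous, and $\Omega_c\subset\Omega$ is arbitrary. We also allow $\Omega_c\subset\partial\Omega$, in which case $u$ is a Neumann datum. The essential assumption is \emph{collocation}: the state is observed where it is controlled. The case $\Omega_c=\Omega$, $a_0=a_1=1$ is the problem studied in \cite{LLX,LP,WL,HDS}.

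We take $n\ge2$ time steps of size $\tau=T/n$ and $m$ spatial unknowns, and consider the schemes
\begin{multline}\label{eq:scheme}
M(\by^{(k+1)}-2\by^{(k)}+\by^{(k-1)})+D(\by^{(k+1)}-\by^{(k-1)})\\
+K(\by^{(k+1)}+2\by^{(k)}+\by^{(k-1)})=\mathbf f^{(k)}+\tau^2B\bu^{(k)},\qquad 0\le k<n,
\end{multline}
with the initial data absorbed in $\mathbf f$. Throughout, $B\in\mathbb R^{m\times m_u}$ is arbitrary, and the real $m\times m$ matrices satisfy only
\begin{equation}\label{eq:assume}
M=M^T\succeq0,\qquad K=K^T\succeq0,\qquad M+K\succ0,\qquad D+D^T\succeq0 .
\end{equation}
For example, let $M_m$ and $K_m$ be the mass and stiffness matrices, let $BB^T$ be the mass matrix of $\Omega_c$, and put $K=\frac{\tau^2}{4}K_m$. Then $M=M_m-K$ gives the explicit leap-frog scheme, for which \eqref{eq:assume} is the CFL condition. The choice $M=M_m+K$ gives the implicit leap-frog scheme of \cite{LLX,HDS}. The matrix $D$ accounts for physical damping or absorbing boundary conditions. The same form covers elastic and electromagnetic waves.

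For $f(z)=\sum_{k\ge0}f_kz^k$, let $T_n[f]$ be the block lower triangular Toeplitz matrix with first block column $f_0,\dots,f_{n-1}$. Put $\alpha=\tau^2/\sqrt\gamma$ and
\[
d(z)=1-z^2,\qquad h(z)=(1-z)^2M+d(z)D+(1+z)^2K,\qquad G(z)=\alpha B^Th(z)^{-1}B .
\]
The all-at-once matrix of \eqref{eq:scheme} is $\cT=T_n[h]$. We eliminate the state from the discrete cost $\|(I_n\otimes B^T)\by-\by_d\|^2+\gamma\|\bu\|^2$ and divide by $\gamma$. This leaves $\|\cG\bu-\bg\|^2+\|\bu\|^2$, with $\cG=T_n[G]$ and a known vector $\bg$. Hence the optimal control solves
\begin{equation}\label{eq:system}
\cH\bu_*=\cG^T\bg,\qquad \cH=I+\cG^T\cG .
\end{equation}

\begin{remark}\label{rem:HDS}
The saddle point matrix of \cite{HDS} has $B=I_m$, off-diagonal blocks $\cT^T$ and $\cT$, and diagonal blocks $\alpha\check I$ and $-\alpha\hat I$. The diagonal matrices $\check I,\hat I$ contain the quadrature weights $\frac12$ and $1$. Eliminating the state gives the matrix $\hat I^{-1}+\cG^T\check I\cG$, which lies between $\frac12\cH$ and $2\cH$. Our condition number bounds therefore hold for that system up to a factor of $4$.
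\end{remark}

Our preconditioners are made of damped wave equations. A \emph{damper} is a scalar function $\Phi$, analytic in the open unit disk $\mathbb D$, with real Taylor coefficients and $\re\Phi\ge0$. We set
\begin{equation}\label{eq:damped}
h_\Phi=h+\alpha\,d\,\Phi\,BB^T,\qquad G_\Phi=\alpha B^Th_\Phi^{-1}B,\qquad U_\Phi=I-d\,\Phi\,G_\Phi .
\end{equation}
A \emph{simulation} is a product with $T_n[G_\Phi]$ or its transpose, that is, one forward or backward sweep of the damped scheme. The choice $\Phi=0$ is the original equation. A constant $\Phi$ adds viscous damping on $\Omega_c$, and a general $\Phi$ adds passive damping with memory.

We make three contributions. First, we propose a preconditioner that uses a single damper:
\begin{equation}\label{eq:Prot}
\Prot^{-1}=T_n\Big[\frac{U_\Phi}{\cos w}\Big]\,T_n\Big[\frac{U_\Phi}{\cos w}\Big]^T,\qquad \Phi=\frac{\tan w}{d+\sigma},
\end{equation}
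where
\begin{equation}\label{eq:w}
w=\frac{2\eta}{\pi}\Big(\frac52+\ln\frac{d+\sigma}{\sigma}\Big),\qquad
\eta=\frac{\pi^2}{4\,(5+\ln(1+2/\sigma))},\qquad \sigma=\frac1{n\ln n}.
\end{equation}
The damper depends on $n$ alone. Theorem \ref{thm:rot} shows that the ratio $\kappa$ of the extreme eigenvalues satisfies
\[
\sqrt{\kappa(\Prot^{-1}\cH)}\le\frac4{\pi^2}\ln n+\mathcal O(\ln\ln n),
\]
uniformly in $M,D,K,B$ and $\alpha$.

Second, we propose a multilevel preconditioner that uses constant dampers:
\begin{equation}\label{eq:Pml}
\Pml^{-1}=\sum_{j=-4}^{J}T_n[\psi_jU_{2^j}]\,T_n[\psi_jU_{2^j}]^T,\qquad
\psi_j=\frac{t_j^2}{(1+t_j)^3},\qquad t_j=2^j\Big(d+\frac1{32n}\Big),
\end{equation}
where $J=\lceil\log_2n\rceil+8$. By Theorem \ref{thm:ml}, the eigenvalues of $\Pml^{-1}\cH$ always lie in $[\frac1{500},\frac45]$. For the explicit scheme, this gives a solver of nearly linear cost on any mesh (Corollary \ref{cor:cost}).

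Third, we prove that the logarithm is necessary and that the constant $4/\pi^2$ is sharp. Let $k(n,\epsilon)$ be the worst-case number of simulations needed to reach relative accuracy $\epsilon$, when the dampers and the operations in time between the simulations are chosen in the best way (Definition \ref{def:method}). Our main result, Theorem \ref{thm:main}, states that
\begin{equation}\label{eq:main}
\frac4{\pi^2}\ln\frac1{4\epsilon}\le\liminf_{n\to\infty}\frac{k(n,\epsilon)}{\ln n}
\le\limsup_{n\to\infty}\frac{k(n,\epsilon)}{\ln n}\le\frac4{\pi^2}\ln\frac2\epsilon .
\end{equation}
The upper bound is achieved by the conjugate gradient (CG) method with $\Prot$.

The closest earlier idea is the matching strategy of Pearson and Wathen \cite{PW}, which is robust for distributed parabolic control \cite{PSW}; see \cite{HFL} for a recent parallel-in-time (PinT) solver in the parabolic case. Liu and Pearson \cite{LP} applied matching to the wave equation, and Wu and Liu \cite{WL} introduced a block circulant preconditioner. In the experiments of Hon, Dong and Serra-Capizzano \cite{HDS}, the iteration counts of both grow under mesh refinement for some values of $\gamma$. The circulant and Tau preconditioners analyzed in \cite{HDS} give clustered spectra, with bounds on the number of outliers that are proportional to $m$. That paper asks for a PinT method whose rate is independent of all parameters, and for an analysis in which $m$ may grow with $n$. Theorem \ref{thm:ml} and Proposition \ref{prop:pint} provide both, for every collocated problem. Langer, L\"oscher, Steinbach and Yang \cite{LLSY} obtain robust solvers for distributed $L^2$ control when $\gamma$ is the fourth power of the mesh size. Beigl, Sogn and Zulehner \cite{BSZ} obtain robustness in $\gamma$ for full control and limited observation, but one block of their preconditioner is a fourth order space-time operator that must still be inverted. We know of no earlier lower bound of the type \eqref{eq:main}.

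Several of our tools are known. Feedback is used in predictive control to improve the conditioning of a Toeplitz-like Hessian; see \cite{MKC}, where loop shaping is suggested as a further step. The additive form of $\Pml$ follows multilevel methods \cite{BPX}, and its analysis uses a Calder\'on-type reproducing formula. The lower bound adapts the limits on broadband impedance matching found by Bode and Fano \cite{Bode,Fano}.

Section \ref{sec:prelim} collects facts about Toeplitz matrices and dampers. Section \ref{sec:main} analyzes the two preconditioners, proves \eqref{eq:main} and discusses implementation. Section \ref{sec:concl} states the limits of the results.

\section{Preliminaries on block Toeplitz matrices}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean and spectral norms, $\|\cdot\|_F$ for the Frobenius norm, and $\|f\|_\infty=\sup_{z\in\mathbb D}\|f(z)\|$. We also put $\|\bu\|_{\cH}^2=\bu^T\cH\bu$.

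For $\omega\in\mathbb C$, let $S_\omega$ be the $n\times n$ matrix with ones on the first subdiagonal, $\omega$ in position $(1,n)$, and zeros elsewhere. For $|\omega|<1$ and a matrix-valued $f$ analytic in $\mathbb D$, put
\[
C_\omega[f]=\sum_{k\ge0}S_\omega^k\otimes f_k .
\]
Then $C_0[f]=T_n[f]$, and $f\mapsto C_\omega[f]$ is multiplicative. If $\omega\ne0$ and $z_1,\dots,z_n$ are the $n$th roots of $\omega$, then
\begin{equation}\label{eq:diag}
C_\omega[f]=(V\otimes I)\,\mathrm{blockdiag}\big(f(z_1),\dots,f(z_n)\big)\,(V^{-1}\otimes I).
\end{equation}
Here $V=[z_l^{-j}]_{j,l}$ is a diagonally scaled Fourier matrix with $\|V\|\|V^{-1}\|\le1/|\omega|$. Approximating $T_n[f]$ by $C_\omega[f]$ goes back to Bini \cite{Bini} and underlies the ParaDiag methods \cite{ParaDiag}.

\begin{lemma}\label{lem:toep}
If $f$ is bounded and analytic in $\mathbb D$ and $|\omega|<1$, then
\[
\|C_\omega[f]\|\le\|f\|_\infty,\qquad \|C_\omega[f]-T_n[f]\|\le2|\omega|\,\|f\|_\infty .
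\]
\end{lemma}
\begin{proof}
By dilation, we may assume that $f$ is analytic on the closed disk. Then $C_\omega[f]$ is analytic in $\omega$ on the closed disk. For $|\omega|=1$, the matrix $S_\omega$ is unitary, so $\|C_\omega[f]\|\le\|f\|_\infty$. The claims follow from the maximum principle and the Schwarz lemma.
\end{proof}

We shall also use the standard bound for preconditioned CG started at zero \cite{Saad}:
\begin{equation}\label{eq:CG}
\|\bu_i-\bu_*\|_{\cH}\le2\Big(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\Big)^i\|\bu_*\|_{\cH}\le2e^{-2i/\sqrt\kappa}\|\bu_*\|_{\cH},\qquad \kappa=\kappa(\cP^{-1}\cH).
\end{equation}

\subsection{Passive symbols}

Put $Z=dG$. The next lemma contains all that the eigenvalue bounds use about the wave equation.

\begin{lemma}\label{lem:passive}
For every damper $\Phi$, the matrix $h_\Phi$ is invertible in $\mathbb D$. Moreover, in $\mathbb D$,
\[
Z+Z^*\succeq0,\qquad U_\Phi=(I+\Phi Z)^{-1},\qquad G_\Phi=GU_\Phi .
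\]
\end{lemma}
\begin{proof}
With $s=(1-z)/(1+z)$, we have $\re s>0$ and $h_\Phi/d=sM+D+s^{-1}K+\alpha\Phi BB^T$. By \eqref{eq:assume}, this matrix has a positive definite Hermitian part, and hence so does its inverse. Taking $\Phi=0$ gives $Z+Z^*\succeq0$. The resolvent identity gives $(I+\Phi Z)G_\Phi=G$. Thus $(I+\Phi Z)U_\Phi=I$, and $G_\Phi=GU_\Phi$ because $G$ commutes with $Z$.
\end{proof}

The following inequality of Bode--Fano type says that one damper can match a resistance proportional to the frequency over only a bounded number of octaves. Its proof is the argument of Littlewood's lemma on zeros.

\begin{lemma}\label{lem:fano}
Let $\Phi$ be a damper that is analytic on the closed unit disk, and let $c>0$. Then
\[
\int_0^\pi\ln\left|\frac{1+c\tan(\theta/2)\,\Phi(e^{\ii\theta})}{1-c\tan(\theta/2)\,\Phi(e^{\ii\theta})}\right|\frac{d\theta}{\sin\theta}\le\frac{\pi^2}{2},
\]
and the integrand is nonnegative.
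\end{lemma}
\begin{proof}
Nonnegativity follows from $\re\Phi\ge0$. By Fatou's lemma, we may add a small positive constant to $\Phi$ and assume $\re\Phi>0$ on the closed disk. In the quadrant $0\le\arg s\le\pi/2$, define
\[
f(s)=c\,s\,\Phi\Big(\frac{1-s}{1+s}\Big),\qquad \Gamma(s)=\frac{1+\ii f(s)}{1-\ii f(s)} .
\]
Since $\arg f\in(-\pi/2,\pi)$, we have $f\ne-\ii$. So $\Gamma$ is analytic on the closed quadrant, including $0$ and $\infty$, where it equals $1$ and $-1$. In particular, it has finitely many zeros there, and
\[
\mathcal I(\varphi)=\int_0^\infty\ln|\Gamma(xe^{\ii\varphi})|\,\frac{dx}{x}
\]
is finite and continuous on $[0,\pi/2]$.

On a ray $\arg s=\varphi$ without zeros, let $\Delta(\varphi)$ be the increment of $\arg\Gamma$ from $0$ to $\infty$. The Cauchy--Riemann equations give $\mathcal I'(\varphi)=-\Delta(\varphi)$. On the positive axis, $f$ is real and runs from $0$ to $+\infty$, and $\Gamma=e^{2\ii\arctan f}$. Hence $\mathcal I(0)=0$ and $\Delta(0)=\pi$. By the argument principle, $\Delta(0)-\Delta(\varphi)$ is $2\pi$ times the number of zeros between the two rays. Therefore $\mathcal I'\ge-\pi$ except at finitely many points, and $\mathcal I(\pi/2)\ge-\pi^2/2$. The substitution $x=\tan(\theta/2)$ and the symmetry $\Phi(\bar z)=\overline{\Phi(z)}$ show that the integral in the statement is $-\mathcal I(\pi/2)$.
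\end{proof}

\section{Main results}\label{sec:main}

We first reduce eigenvalue bounds to pointwise bounds on symbols, and then treat the two preconditioners. The lower bound and the implementation follow.

\subsection{A symbol criterion for spectral equivalence}

For $\sigma>0$, put $\zeta=d+\sigma$. In $\mathbb D$, we have $\re\zeta>\sigma$ and $|d|\le|\zeta|\le2+\sigma$. Define
\[
E=\begin{bmatrix}I\\ Z/\zeta\end{bmatrix},\qquad
\mathcal D=\begin{bmatrix}I&\\&T_n[\zeta/d]\otimes I\end{bmatrix}.
\]
We suppress the permutations that group the rows and columns of a block Toeplitz matrix by the blocks of its symbol. Since $\|T_n[1/d]\|\le n$ and $\|d/\zeta\|_\infty\le1$,
\begin{equation}\label{eq:D}
\begin{bmatrix}I\\ \cG\end{bmatrix}=\mathcal D\,T_n[E],\qquad \|\mathcal D\|\le1+\sigma n,\qquad\|\mathcal D^{-1}\|\le1 .
\end{equation}
The next result is a Toeplitz form of the fictitious space lemma \cite{Nep}.

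\begin{lemma}\label{lem:crit}
Let $R$ and $A$ be matrix-valued, analytic in $\mathbb D$, with real coefficients. Suppose that $RAE=I$ and that $A$ and $ER$ are bounded. Then $\cP^{-1}=T_n[R]T_n[R]^T$ is positive definite, and the eigenvalues of $\cP^{-1}\cH$ lie in
\[
\big[\,\|A\|_\infty^{-2},\ (1+\sigma n)^2\|ER\|_\infty^2\,\big].
\]
\end{lemma}
\begin{proof}
Given $\bu$, put $\bv=T_n[A]T_n[E]\bu$. Then $T_n[R]\bv=\bu$, so $T_n[R]$ has full row rank. Since $\bu^T\cP\bu$ is the least squared norm of a preimage of $\bu$ under $T_n[R]$, Lemma \ref{lem:toep} and \eqref{eq:D} give
\[
\bu^T\cP\bu\le\|\bv\|^2\le\|A\|_\infty^2\|\bu\|_{\cH}^2 .
\]
This is the lower bound. The eigenvalues of $\cP^{-1}\cH$ are the squares of the nonzero singular values of
\begin{equation}\label{eq:C}
\cC=\begin{bmatrix}I\\ \cG\end{bmatrix}T_n[R]=\mathcal D\,T_n[ER],
\end{equation}
and $\|\cC\|\le(1+\sigma n)\|ER\|_\infty$.
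\end{proof}

All symbols here are analytic, so products of Toeplitz matrices are exact. This is why no outlying eigenvalues appear.

\subsection{Preconditioning}

\subsubsection{Single damper preconditioner}

Classical matching replaces $\|u\|^2+\|v\|^2$ by $\|u+v\|^2$. We use $\|u\cos w+v\sin w\|^2$ instead, with an angle $w$ that turns from about $0$ to about $\pi/2$ as the logarithm of the frequency grows. An analytic function that turns in this way has a small imaginary part, and this imaginary part prevents cancellation at resonances.

\begin{theorem}\label{thm:rot}
The function $\Phi$ in \eqref{eq:Prot} is a damper, and the eigenvalues of $\Prot^{-1}\cH$ lie in
\[
\Big[\frac1{\cosh2\eta},\ \Big(1+\frac1{\ln n}\Big)^2\frac{\cosh2\eta}{\eta^2}\Big].
\]
Consequently,
\begin{equation}\label{eq:kapparot}
\sqrt{\kappa(\Prot^{-1}\cH)}\le\Big(1+\frac1{\ln n}\Big)\frac{\cosh2\eta}{\eta}=\frac4{\pi^2}\ln n+\mathcal O(\ln\ln n).
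\end{equation}
\end{theorem}
\begin{proof}
Fix $z\in\mathbb D$, and write $\varphi=\arg\zeta\in(-\pi/2,\pi/2)$ and $w=x+\ii y$. By \eqref{eq:w},
\[
\frac{5\eta}{\pi}\le x\le\frac\pi2-\frac{5\eta}\pi,\qquad y=\frac{2\eta}{\pi}\varphi .
\]
Hence $\sin2x\ge\sin(10\eta/\pi)\ge20\eta/\pi^2\ge2\eta$. We also have
\begin{equation}\label{eq:trig}
|\cos w|^2+|\sin w|^2=\cosh2y\le\cosh2\eta,\qquad \sin w\,\overline{\cos w}=\tfrac12(\sin2x+\ii\sinh2y).
\end{equation}
Write $e^{-\ii\varphi}\sin w\,\overline{\cos w}=\lambda+\ii\lambda'$ with $\lambda,\lambda'$ real. Then
\[
\lambda=\tfrac12(\sin2x\cos\varphi+\sinh2y\sin\varphi)\ge\eta\Big(\cos\varphi+\frac2\pi\varphi\sin\varphi\Big)\ge\eta .
\]
The last step is the convexity bound $\tan(|\varphi|/2)\le2|\varphi|/\pi$. In particular, $\re\Phi=\lambda/(|\zeta||\cos w|^2)>0$. Since $\Phi$ is analytic in $\mathbb D$ and real on $(-1,1)$, it is a damper.

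Let $u\in\mathbb C^{m_u}$ and $v=Zu/\zeta$. By Lemma \ref{lem:passive}, $\re(e^{\ii\varphi}u^*v)\ge0$. Therefore
\begin{align*}
\|u\cos w+v\sin w\|^2&=|\cos w|^2\|u\|^2+|\sin w|^2\|v\|^2+2\re\big((\lambda+\ii\lambda')e^{\ii\varphi}u^*v\big)\\
&\ge|\cos w|^2\|u\|^2+|\sin w|^2\|v\|^2-2|\lambda'|\,\|u\|\|v\| .
\end{align*}
The last expression is a quadratic form in $(\|u\|,\|v\|)$ with determinant $\lambda^2$ and trace $\cosh2y$. Its least eigenvalue is at least their quotient, so
\begin{equation}\label{eq:point}
\|u\cos w+v\sin w\|^2\ge\frac{\eta^2}{\cosh2\eta}\,\|Eu\|^2 .
\end{equation}

Take $A=[\,I\cos w,\ I\sin w\,]$ and $R=U_\Phi/\cos w$. Then $AE=(I+\Phi Z)\cos w=R^{-1}$. By \eqref{eq:trig}, $\|A\|_\infty^2\le\cosh2\eta$. By \eqref{eq:point}, $\|ER\|_\infty^2\le\eta^{-2}\cosh2\eta$. Lemma \ref{lem:crit} completes the proof.
\end{proof}

\subsubsection{Multilevel preconditioner}

The constant damper $2^j$ is effective where $|d|\approx2^{-j}$. The filter $\psi_j$ confines it to that band.

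\begin{theorem}\label{thm:ml}
The eigenvalues of $\Pml^{-1}\cH$ lie in $[\frac1{500},\frac45]$. Hence CG reaches relative accuracy $\epsilon$ in the $\cH$-norm within $\lceil10\ln(2/\epsilon)\rceil$ iterations.
\end{theorem}
\begin{proof}
Take $\sigma=1/(32n)$, so that $t_j=2^j\zeta$. Since $\re t_j>0$, we have $|1+t_j|^2\ge1+|t_j|^2$. For $x\ge0$,
\[
\frac{x}{(1+x)^2}\le\frac34\Big(\frac1{1+x/2}-\frac1{1+2x}\Big).
\]
With $x=|t_j|^2$, the right-hand side telescopes in $j$, and so
\begin{equation}\label{eq:square}
\sum_j\frac{|t_j|^2}{(1+|t_j|^2)^2}\le\frac34 .
\end{equation}

Let $R$ be the block row with entries $\psi_jU_{2^j}$, $-4\le j\le J$. Lemma \ref{lem:passive} gives $\|(I+2^jZ)u\|^2\ge\|u\|^2+\|2^jZu\|^2$, whence $\|EU_{2^j}\|^2\le1+|t_j|^{-2}$. By \eqref{eq:square},
\[
\|ER\|^2\le\sum_j|\psi_j|^2(1+|t_j|^{-2})\le\frac34,\qquad\text{so}\qquad(1+\sigma n)^2\|ER\|_\infty^2\le\frac45 .
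\]

To construct $A$, put
\[
c(t)=\frac{t}{(1+t)^2},\qquad\chi(t)=\frac{t^3(10+5t+t^2)}{(1+t)^5},\qquad \chi_j=\chi(\sqrt2\,t_j)-\chi(t_j/\sqrt2).
\]
Direct computation gives $t\chi'(t)=30c(t)^3$ and $\chi(t)+\chi(1/t)=1$. Hence
\[
\chi_*:=\sum_{j=-4}^J\chi_j=1-\chi\big(t_{-4}/\sqrt2\big)-\chi\big(1/(\sqrt2\,t_J)\big).
\]
Both arguments have positive real part and modulus at most $0.09$. At such points $|\chi|\le0.01$, so $|\chi_*|\ge0.98$.

Next, let $\beta=(t_j-1)/(t_j+1)$, so that $|\beta|<1$, and let $v_0=\frac12\ln2$. Then
\[
\frac{\chi_j}{c(t_j)^3}=30\int_{-v_0}^{v_0}\frac{c(e^vt_j)^3}{c(t_j)^3}\,dv=30\int_{-v_0}^{v_0}\Big(\cosh\frac v2+\beta\sinh\frac v2\Big)^{-6}dv .
\]
In the expansion in powers of $\beta$, the odd terms integrate to zero and the even terms have positive coefficients. So the modulus is at most the value at $\beta=1$, which is $20\sinh3v_0<24.75$.

Let $A$ have the block rows $\phi_j[\,I,\ t_jI\,]$, where $\phi_j=\chi_j/(\chi_*\psi_j)$. Since $[\,I,\ t_jI\,]E=I+2^jZ$, we obtain $RAE=\sum_j\psi_j\phi_jI=I$. Moreover, $|\phi_j|\le\frac{24.75}{0.98}|t_j|\,|1+t_j|^{-3}$. By \eqref{eq:square},
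\[
\|A\|^2\le\sum_j|\phi_j|^2(1+|t_j|^2)\le\frac34\Big(\frac{24.75}{0.98}\Big)^2<500 .
\]
The theorem follows from Lemma \ref{lem:crit} and \eqref{eq:CG}.
\end{proof}

\begin{remark}
The explicit bound in \eqref{eq:kapparot} is below $7.2$ for $n=10^3$ and below $9.9$ for $n=10^6$. At practical sizes, it is thus better than the bound $\sqrt\kappa\le20$ for $\Pml$. The advantages of $\Pml$ are that its bound does not depend on $n$ and that its dampers have no memory.
\end{remark}

\subsection{The optimal number of simulations}

Fix a sequence $b_n$ with $\ln^2n\le\ln b_n=n^{o(1)}$. It limits the amplification that a method may use between simulations.

\begin{definition}\label{def:method}
A vector $\bu$ is \emph{reachable from $\bg$ with $k$ simulations} if
\begin{equation}\label{eq:method}
\bv_0=\bg,\qquad \bv_j=\cG_j\sum_{i<j}(Q_{ji}\otimes I)\bv_i\quad(1\le j\le k),\qquad \bu=\sum_{i\le k}(Q_{k+1,i}\otimes I)\bv_i ,
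\end{equation}
where each $\cG_j$ is $T_n[G_{\Phi_j}]$ or its transpose for some damper $\Phi_j$, and the $Q_{ji}$ are $n\times n$ matrices of norm at most $b_n$. The number $k(n,\epsilon)$ is the least $k$ such that, for every problem \eqref{eq:system} with $n$ time steps and every $\bg$, some such $\bu$ satisfies $\|\bu-\bu_*\|_{\cH}\le\epsilon\|\bu_*\|_{\cH}$.
\end{definition}

The dampers and the matrices $Q_{ji}$ may depend on the problem and on $\bg$ in any way, and the $Q_{ji}$ need not be Toeplitz or triangular. The definition thus allows Krylov methods with adaptive coefficients, preconditioners that change at every step, and arbitrary transforms in time. The classical matching factor $\cT+\alpha I_n\otimes BB^T$ corresponds to the damper $1/d$.

\begin{theorem}\label{thm:main}
The inequalities \eqref{eq:main} hold for every $0<\epsilon<1/4$. The lower bound holds even if only the explicit leap-frog scheme with $D=0$ is considered.
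\end{theorem}

For the lower bound, we build random problems with one control variable. Each reflects a narrow frequency band almost totally, with a random phase $\xi$. The output of a method is then close to a rational function of $\xi$ whose poles are set by the dampers. Lemma \ref{lem:fano} shows that, on average over the bands, these poles are badly placed.

\subsubsection{A family of test problems}

Fix $0<a<1/8$, and put $\nu=\lceil n^a\rceil$ and $\theta_x=2\pi x/n$. In the next three lemmas, $n$ is large, and all $\mathcal O$ and $o$ terms are uniform in the remaining choices. Draw independently:
\begin{itemize}
\item an integer $l_0\in[\nu^7,n/\nu]$ with probability $1/(Ll_0)$, where the normalizing sum is $L=(1-8a+o(1))\ln n$;
\item a number $t$, uniform on $[-\nu^{-1/2},\nu^{-1/2}]$;
\item a number $\xi$, uniform on the unit circle.
\end{itemize}

\begin{lemma}\label{lem:filter}
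For each $l_0$, there is a polynomial $q$ of degree at most $2N$, where $N\le n/\nu^2$, with $\|q\|_\infty\le1-2/\nu$ and $e^{-\ii N\theta}q(e^{\ii\theta})\ge0$. For $\varrho\in\{1,e^{-\nu/n}\}$, it satisfies
\[
|q(\varrho e^{\ii\theta_x})|\ge1-\frac5\nu\ \text{ if }|x-l_0|\le\nu^6,\qquad
|q(\varrho e^{\ii\theta_x})|\le e^{-2\nu}\ \text{ if }\operatorname{dist}(x-l_0,n\mathbb Z)\ge\nu^6+2\nu^4 .
\]
\end{lemma}
\begin{proof}
Let $\ell=\lceil n/\nu^3\rceil$ and $N=\nu(\ell-1)$. Consider the Jackson-type kernel
\[
\Theta(z)=\Big(\frac{1+z+\dots+z^{\ell-1}}{\ell}\Big)^{2\nu},\qquad c=\int_{-\pi}^\pi|\Theta(e^{\ii\theta})|\,d\theta .
\]
The function $|\Theta(e^{\ii\theta})|=e^{-\ii N\theta}\Theta(e^{\ii\theta})$ is a trigonometric polynomial of degree $N$. Its coefficients sum to $1$ and are at most $c/2\pi$, so $c\ge2\pi/(2N+1)\ge1/n$. If $\operatorname{dist}(x,n\mathbb Z)\ge\nu^4$ and $z=\varrho e^{\ii\theta_x}$, then $|1-z|\ge2\nu^4/n$. Hence $|\Theta(z)|\le(2/(\ell|1-z|))^{2\nu}\le\nu^{-2\nu}$.

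With the arc $\mathcal J=\{\theta_x:|x-l_0|\le\nu^6+\nu^4\}$, define
\[
q(z)=\frac{1-2/\nu}{c}\int_{\mathcal J}e^{\ii Nv}\,\Theta(ze^{-\ii v})\,dv .
\]
Then $e^{-\ii N\theta}q(e^{\ii\theta})=(1-2/\nu)c^{-1}\int_{\mathcal J}|\Theta(e^{\ii(\theta-v)})|\,dv$. Since $2\pi n\nu^{-2\nu}\le e^{-2\nu}$, this gives all claims except the lower bound, and it gives $|q(e^{\ii\theta_x})|\ge1-3/\nu$ for $|x-l_0|\le\nu^6$. By Bernstein's inequality $\|q'\|_\infty\le2N$, so passing to the radius $e^{-\nu/n}$ changes $q$ by at most $2/\nu$.
\end{proof}

Put $\tilde q(z)=\overline{q(\bar z)}$ and
\begin{equation}\label{eq:test}
\Sigma=\xi q+\xi^{-1}\tilde q,\qquad \mu=2\theta_{l_0}e^t,\qquad Z=\mu\,\frac{1+\Sigma}{1-\Sigma},\qquad G=\frac Zd .
\end{equation}
The polynomial $\Sigma$ has real coefficients. The bands of $q$ and $\tilde q$ are disjoint, so $\|\Sigma\|_\infty\le1-1/\nu$. Also, $\nu^7/n\le\mu\le1$.

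Let $X=\cH^{-1}\cG^T$ be the $n\times n$ matrix that maps $\bg$ to $\bu_*$ for this $G$. Let $P$ be the $n\times r$ matrix, $r=4\nu^6+2$, whose orthonormal columns are
\[
\be_l=n^{-1/2}\big(e^{-\ii j\theta_l}\big)_{j=0}^{n-1},\qquad l\in\mathbb Z,\quad\big||l|-l_0\big|\le\nu^6 .
\]

\begin{lemma}\label{lem:test}
Modulo $z^n$, the function $G$ in \eqref{eq:test} is the symbol of an explicit leap-frog scheme satisfying \eqref{eq:assume}, with $D=0$ and $m_u=1$. Moreover, there is a diagonal matrix $\Xi$, independent of $\xi$ and with diagonal entries of modulus $1/4$, such that
\[
\|P^*XP-\xi\,\Xi-\xi^{-1}\,\overline\Xi\|_F=o(\sqrt r).
\]
\end{lemma}
\begin{proof}
The function $Z$ is analytic on the closed disk, with real coefficients and positive real part. The Schwarz integral formula gives
\[
G(z)=\frac1\pi\int_0^\pi\frac{\re Z(e^{\ii\theta})}{1-2z\cos\theta+z^2}\,d\theta .
\]
The coefficient of $z^j$ in the kernel is a polynomial of degree $j$ in $\cos\theta$. Gauss quadrature with $n$ nodes therefore gives $x_i\in(-1,1)$ and $c_i>0$ with $G\equiv\sum_ic_i/(1-2zx_i+z^2)$ modulo $z^n$. This is the explicit scheme with $M_m=I$, $\tau^2K_m=\operatorname{diag}(2-2x_i)$ and $B=(\sqrt{c_i/\alpha})_i$. By Lemma \ref{lem:passive}, all simulations depend only on $G$ modulo $z^n$.

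For the second claim, write $G=f_2/f_1$ with $f_1=(1-\Sigma)d/\mu$ and $f_2=1+\Sigma$. The pair $(\bu_*,\cG\bu_*)$ is the orthogonal projection of $(0,\bg)$ onto the graph $\mathcal V$ of $\cG$. Since $T_n[f_1]$ is invertible and commutes with $T_n[f_2]$,
\[
\mathcal V=\{(T_n[f_1]\bv,\,T_n[f_2]\bv)\},\qquad \mathcal V^\perp=\{(-T_n[f_2]^T\bv,\,T_n[f_1]^T\bv)\}.
\]
Fix a column $\be_l$ of $P$ and put $z_0=e^{\ii\theta_l}$. Multiply the $j$th entry of $\be_l$ by $\min\{1,\nu(j+1)/n,\nu(n-j)/n\}$, and call the result $\be$. Then
\[
\|\be-\be_l\|^2\le2/\nu,\qquad\|(S_0-z_0I)\be\|\le\nu/n,\qquad\|(S_0^T-\bar z_0I)\be\|\le\nu/n .
\]
Let $f$ be a real polynomial. Applying Lemma \ref{lem:toep} to $(f(z)-f(z_0))/(z-z_0)$ gives $\|T_n[f]\be-f(z_0)\be\|\le\|f'\|_\infty\nu/n$. The same bound holds for $T_n[f]^T\be-\overline{f(z_0)}\be$. It is $o(1)$ for $f=\Sigma$ and for $f=d/\mu$. Furthermore, $d(z_0)/\mu=\mp\ii+o(1)$, where $\pm$ is the sign of $l$.

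Write $p_i=f_i(z_0)$. It follows that $(p_1\be,p_2\be)$ is within $o(1)$ of $\mathcal V$, and that $(-\bar p_2\be,\bar p_1\be)$ is within $o(1)$ of $\mathcal V^\perp$. Now
\[
(|p_1|^2+|p_2|^2)\,(0,\be)=\bar p_2\,(p_1\be,p_2\be)+p_1\,(-\bar p_2\be,\bar p_1\be).
\]
By Lemma \ref{lem:filter}, $\Sigma(z_0)=\xi^{\pm1}z_0^N+o(1)$. Hence $|p_1|^2+|p_2|^2=4+o(1)$, and
\[
X\be_l=\tfrac14p_1\bar p_2\,\be_l+o(1)=\pm\tfrac{\ii}{4}\big(\xi^{\pm1}z_0^N-\xi^{\mp1}z_0^{-N}\big)\be_l+o(1).
\]
Summing the squared errors over the $r$ columns proves the claim.
\end{proof}

\subsubsection{The error of an arbitrary method}

\begin{lemma}\label{lem:error}
Let $k=\mathcal O(\ln n)$. Fix the choices in \eqref{eq:method} independently of $(l_0,t,\xi)$, and let $\widetilde X$ be the resulting map $\bg\mapsto\bu$ for the problem \eqref{eq:test}. Then
\[
\Big(\frac1r\,\EE\|(X-\widetilde X)P\|_F^2\Big)^{1/2}\ge\frac14\exp\Big(-\frac{\pi^2k}{4L}\Big)-o(1).
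\]
\end{lemma}
\begin{proof}
\emph{Step 1: diagonalizing the simulations.} By Lemma \ref{lem:passive},
\begin{equation}\label{eq:Zj}
Z_j:=d\,G_{\Phi_j}=\frac1{1/Z+\Phi_j}=\frac{\mu}{1+\mu\Phi_j}\cdot\frac{1+\Sigma}{1-\rho_j\Sigma},\qquad \rho_j=\frac{1-\mu\Phi_j}{1+\mu\Phi_j},
\end{equation}
where $|\rho_j|\le1$. As a function of $\Sigma$ on $|\Sigma|\le1-1/\nu$, this expression for $Z_j$ is bounded by $2\nu$ and has Lipschitz constant at most $2\nu^2$. We have $T_n[G_{\Phi_j}]=T_n[1/d]T_n[Z_j]$, and a scalar Toeplitz matrix is transposed by conjugating it with the flip matrix. Absorbing these factors into the $Q_{ji}$, we may replace each $\cG_j$ by $T_n[Z_j]$, with $\|Q_{ji}\|\le n^2b_n$.

Draw one more independent variable $\beta$, uniform on $[0,1)$. Put $\omega=e^{-\nu+2\pi\ii\beta}$. Its $n$th roots are $z_l=e^{-\nu/n}e^{\ii\theta_{l+\beta}}$. In the diagonalization \eqref{eq:diag} of $C_\omega[Z_j]$, replace each value $q(z_l)$ or $\tilde q(z_l)$ of modulus at most $e^{-2\nu}$ by zero. For each $l$, at most one of the two values survives. Call the resulting matrix $\widehat Z_j$. By Lemma \ref{lem:toep} and \eqref{eq:diag},
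\[
\|\widehat Z_j-T_n[Z_j]\|\le4\nu e^{-\nu}+e^\nu\cdot2\nu^2\cdot2e^{-2\nu}\le8\nu^2e^{-\nu}.
\]
Let $\widehat X(\xi)$ be obtained from $\widetilde X$ by using $\widehat Z_j$ in place of $T_n[Z_j]$. Both matrices are sums of at most $2^k$ products, each with at most $k$ simulations and $k+1$ matrices $Q_{ji}$. Since $k\ln(nb_n)=n^{o(1)}$, we obtain
\[
\|\widehat X-\widetilde X\|\le2^kk\,(3\nu n^2b_n)^{k+1}\,8\nu^2e^{-\nu}=o(1).
\]
Together with Lemma \ref{lem:test}, this gives
\begin{equation}\label{eq:F}
\|(X-\widetilde X)P\|_F\ge\|F(\xi)\|_F-o(\sqrt r),\qquad F(\xi):=\xi\,\Xi+\xi^{-1}\overline\Xi-P^*\widehat X(\xi)P .
\end{equation}

\emph{Step 2: a determinant bound.} Fix $l_0,t,\beta$, and regard $F$ as a rational function of the complex variable $\xi$. Let $\Lambda=\{l:|q(z_l)|>e^{-2\nu}\}$ and $c_{jl}=\rho_j(z_l)q(z_l)$. We claim that
\begin{equation}\label{eq:jensen}
\EE_\xi\ln|\det F(\xi)|\ge-r\ln4+\sum_{j=1}^k\sum_{l\in\Lambda}\ln|c_{jl}| .
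\end{equation}
This is trivial if some $c_{jl}$ vanishes, so assume that none does. For $l\in\Lambda$, the $l$th eigenvalue of $\widehat Z_j$ is a constant multiple of $(1+q(z_l)\xi)/(1-c_{jl}\xi)$. The other eigenvalues are analytic in $1\le|\xi|\le\infty$. In particular, $\widehat X$ is bounded at infinity.

Each simulation is used once in \eqref{eq:method}. So for each $j$, we can write $\widehat X=X_1+X_2\widehat Z_jX_3$, where $X_1,X_2,X_3$ do not involve $\widehat Z_j$. Changing one eigenvalue of $\widehat Z_j$ thus changes $F$ by a multiple of a fixed matrix of rank at most one. Hence $\det F$ is affine in each of the $kn$ eigenvalues separately. It follows that
\[
\Psi(\xi)=\xi^{-r}\det F(\xi)\prod_{j=1}^k\prod_{l\in\Lambda}(\xi^{-1}-c_{jl})
\]
is analytic in $1\le|\xi|\le\infty$, with $|\Psi(\infty)|=4^{-r}\prod|c_{jl}|$. Since $|c_{jl}|<1$, each $\ln|\xi^{-1}-c_{jl}|$ has mean zero on the unit circle. Subharmonicity of $\ln|\Psi|$ now gives \eqref{eq:jensen}.

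\emph{Step 3: averaging over the bands.} Put $r_1=\nu^6+2\nu^4$. By Lemma \ref{lem:filter}, every $l\in\Lambda$ satisfies $|l+\beta-l_0|\le r_1$, and
\begin{equation}\label{eq:qsum}
\sum_{l\in\Lambda}\ln\frac1{|q(z_l)|}\le\mathcal O(\nu^6)\cdot\mathcal O(1/\nu)+\mathcal O(\nu^4)\cdot2\nu=\mathcal O(r/\nu).
\end{equation}
Fix $j$, and let
\[
\lambda(\theta,\mu)=\ln\left|\frac{1+\mu\Phi_j(e^{-\nu/n}e^{\ii\theta})}{1-\mu\Phi_j(e^{-\nu/n}e^{\ii\theta})}\right|\ge0 .
\]
If $|x-l_0|\le r_1$, then $x/l_0=1+\mathcal O(1/\nu)$ and $\theta_x=\mathcal O(1/\nu)$. So $\mu=4\tan(\theta_x/2)\,e^{t+\mathcal O(1/\nu)}$, where the error does not depend on $t$. With $\delta=\nu^{-1/2}+\nu^{-3/4}$, this yields
\[
\EE_t\,\lambda(\theta_x,\mu)\le\bar\lambda(\theta_x),\qquad \bar\lambda(\theta):=\frac{\sqrt\nu}2\int_{-\delta}^{\delta}\lambda\big(\theta,4e^v\tan(\theta/2)\big)\,dv .
\]
For each $v$, Lemma \ref{lem:fano} applies to the damper $\Phi_j(e^{-\nu/n}z)$. Since $\sin\theta\le\theta$, we get $\int_0^\pi\bar\lambda(\theta)\,d\theta/\theta\le(1+o(1))\pi^2/2$.

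Averaging over $\beta$ turns the sum over $l$ into an integral over $x=l+\beta$. Each $x$ is within $r_1$ of at most $(1+o(1))r/2$ integers $l_0$. Therefore
\begin{equation}\label{eq:rhosum}
\begin{aligned}
\EE\sum_{l\in\Lambda}\ln\frac1{|\rho_j(z_l)|}&\le\sum_{l_0}\frac1{Ll_0}\int_{|x-l_0|\le r_1}\bar\lambda(\theta_x)\,dx\\
&\le(1+o(1))\frac r{2L}\int_0^\pi\bar\lambda(\theta)\frac{d\theta}\theta\le(1+o(1))\frac{\pi^2r}{4L}.
\end{aligned}
\end{equation}
Since $k/L=\mathcal O(1)$, combining \eqref{eq:jensen}--\eqref{eq:rhosum} gives
\[
\frac1r\,\EE\ln|\det F|\ge-\ln4-\frac{\pi^2k}{4L}-o(1).
\]
Finally, the arithmetic--geometric mean inequality and Jensen's inequality give
\[
\frac1r\,\EE\|F\|_F^2\ge\EE|\det F|^{2/r}\ge\exp\Big(\frac2r\,\EE\ln|\det F|\Big).
\]
The lemma follows from \eqref{eq:F}.
\end{proof}

We are now ready to prove the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
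\emph{Upper bound.} Let $R=U_\Phi/\cos w$, and let $\cC$ be as in \eqref{eq:C}. The two blocks of $\cC$ have the symbols $(I-d\Phi G_\Phi)/\cos w$ and $G_\Phi/\cos w$. A product with $\cC$ or $\cC^T$ therefore takes one simulation. The $i$th iterate of CG with $\Prot$ is the first block of
\[
\cC\,p(\cC^T\cC)\,\cC^T\begin{bmatrix}0\\ \bg\end{bmatrix},\qquad \deg p\le i-1,
\]
so it takes $2i$ simulations. By \eqref{eq:CG}, accuracy $\epsilon$ is reached with $2i\le\sqrt\kappa\ln(2/\epsilon)+2$, and $\sqrt\kappa$ is bounded by \eqref{eq:kapparot}.

It remains to check the bound on the $Q_{ji}$. The zeros of $1-xp(x)$ are Ritz values, which are at least $1/\cosh2\eta>1/2$. So the coefficients of $p$ have modulus at most $3^i$. The filters $1/\cos w$ and $d\Phi$ are $\mathcal O(\ln n)$ in $\mathbb D$. Hence $\|Q_{ji}\|\le\exp(\mathcal O(\ln n\ln\ln n))\le b_n$ for large $n$.

\emph{Lower bound.} Let $k=k(n,\epsilon)$, which is $\mathcal O(\ln n)$ by the upper bound. We combine finitely many test problems into one problem on which every choice in \eqref{eq:method} has a large error.

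For fixed $n$ and $l_0$, the functions $(t,\xi)\mapsto\|(X-\widetilde X)P\|_F^2$ are equicontinuous over all such choices. Indeed, the $Q_{ji}$ are bounded, and \eqref{eq:Zj} shows that a change in $1/Z$ changes $Z_j$ by at most $4\nu^2$ times as much, whatever the damper. So there are finitely many parameter triples, with positive weights $\varpi$ summing to $1$, whose weighted mean of $\|(X-\widetilde X)P\|_F^2/r$ is within $1/n$ of the expectation for all choices at once.

The range of each $P$ is closed under conjugation, so it has a real orthonormal basis. Form the direct sum of $r$ copies of each selected problem. As targets of these copies, take the basis vectors multiplied by $\sqrt{\varpi/r}$. By Lemma \ref{lem:test}, this is one explicit leap-frog problem, and $\|\bu_*\|_{\cH}\le\|\bg\|=1$. The recursion \eqref{eq:method} acts on every summand with the same dampers and matrices. By Lemma \ref{lem:error}, every reachable $\bu$ satisfies
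\[
\|\bu-\bu_*\|_{\cH}\ge\|\bu-\bu_*\|\ge\frac14\exp\Big(-\frac{\pi^2k}{4L}\Big)-o(1).
\]
For some reachable $\bu$, the left-hand side is at most $\epsilon$. Hence $\liminf k/\ln n\ge(1-8a)\frac4{\pi^2}\ln\frac1{4\epsilon}$, and we let $a\to0$.
\end{proof}

As a consequence, no fixed number of dampers gives a condition number independent of $n$.

\begin{corollary}\label{cor:tradeoff}
Suppose that every problem with $n$ time steps has a preconditioner
\[
\cP^{-1}=\sum_{j=1}^{J_n}T_n[U_{\Phi_j}]\,(Q_jQ_j^T\otimes I)\,T_n[U_{\Phi_j}]^T,\qquad \|Q_j\|,\ \|T_n[\Phi_j]\|\le n^{\mathcal O(1)},
\]
for which the eigenvalues of $\cP^{-1}\cH$ lie in $[1,\kappa_n]$. Then $J_n\sqrt{\kappa_n}\ge(4/\pi^2-o(1))\ln n$.
\end{corollary}
\begin{proof}
It suffices to consider a subsequence along which $J_n\sqrt{\kappa_n}=\mathcal O(\ln n)$. As in the last proof, $i$ steps of CG take $2iJ_n$ simulations. They use matrices of norm $n^{\mathcal O(i)}$, which are admissible for $b_n=\exp(\ln^3n)$ when $i=\mathcal O(\ln n)$. Thus $k(n,\epsilon)\le J_n\sqrt{\kappa_n}\,(\ln(2/\epsilon)+2)$. Apply Theorem \ref{thm:main} and let $\epsilon\to0$.
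\end{proof}

The preconditioner $\Prot$ attains this bound with $J_n=1$. The preconditioner $\Pml$ attains it up to a constant factor, with $\kappa_n$ bounded.

\subsection{Implementation}

A simulation with the constant damper $2^j$ is a run of \eqref{eq:scheme} with $D$ replaced by $D+2^j\alpha BB^T$. This does not affect the CFL condition. The filters $\psi_j$ are rational functions of degree six, so each is applied by a recurrence in $\mathcal O(m_un)$ operations. One CG iteration with $\Pml$ takes $2J+12$ simulations, including the product with $\cH$. Theorem \ref{thm:ml} therefore gives the following.

\begin{corollary}\label{cor:cost}
Suppose that $M,D,K,B$ have $\mathcal O(m)$ nonzero entries and that $m_u=\mathcal O(m)$. For $0<\epsilon\le1/2$, the system \eqref{eq:system} is solved to relative accuracy $\epsilon$ with $\mathcal O(n\log n\log(1/\epsilon))$ solves with matrices
\[
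M+D+K+c\,BB^T,\qquad c\ge0,
\]
and $\mathcal O(mn\log n\log(1/\epsilon))$ further arithmetic operations. The constants depend only on the sparsity.
\end{corollary}

For the explicit leap-frog scheme with lumped mass and damping matrices, these matrices are diagonal, and the operation count is the whole cost. For the scheme of \cite{HDS}, they are the positive definite matrices $(1+c)I_m-\frac{\tau^2}2\Delta_m$, where $\Delta_m$ is the discrete Laplacian.

A simulation with the damper \eqref{eq:Prot} also contains a convolution in time on the control variables. Its kernel depends only on $n$. The algorithm of \cite{HLS} evaluates it during the sweep in $\mathcal O(m_un\log^2n)$ operations. When $m_u\log^2n\le m$, as is typical for boundary control on fine meshes, a damped simulation thus costs a constant multiple of an undamped one.

Finally, the sweeps can be replaced by PinT solves. Let $R$ and $\sigma$ belong to either preconditioner, and let $[\lambda_-,\lambda_+]$ be the interval in Theorem \ref{thm:rot} or \ref{thm:ml}. For $0<\omega<1$, put $\cC_\omega=\mathcal D\,C_\omega[ER]$. By \eqref{eq:diag}, a product with $\cC_\omega$ takes three steps:
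\begin{enumerate}
\item Apply $V^{-1}\otimes I$ by fast Fourier transforms.
\item For each damper $\Phi$ and each root $z_l$, solve one system with the matrix $h_\Phi(z_l)$. All these systems are independent.
\item Apply $V\otimes I$ by fast Fourier transforms, and $\mathcal D$ by prefix sums.
\end{enumerate}
A product with $\cC_\omega^T$ reverses these steps.

\begin{proposition}\label{prop:pint}
Let $\mathbf b=(0,\bg)$, $\bx_0=0$ and $\bx_{i+1}=\bx_i+\lambda_+^{-1}\cC_\omega\cC_\omega^T(\mathbf b-\bx_i)$. Then, with $\bx_*=(\bu_*,\cG\bu_*)$,
\[
\|\bx_i-\bx_*\|\le\big((1-\lambda_-/\lambda_+)^i+4i\omega\big)\|\bg\| .
\]
For $\Pml$, the choices $i=\lceil400\ln(2/\epsilon)\rceil$ and $\omega=\epsilon/(8i)$ thus give an error of at most $\epsilon\|\bg\|$ for every problem.
\end{proposition}
\begin{proof}
The proofs of Theorems \ref{thm:rot} and \ref{thm:ml} show that $(1+\sigma n)^2\|ER\|_\infty^2\le\lambda_+$. By Lemma \ref{lem:toep}, $\|\cC_\omega\|^2\le\lambda_+$ and $\|\cC_\omega-\cC\|\le2\omega\sqrt{\lambda_+}$. So the matrices $W_\omega=I-\lambda_+^{-1}\cC_\omega\cC_\omega^T$ are contractions with $\|W_\omega-W_0\|\le4\omega$, and $\|W_\omega^i-W_0^i\|\le4i\omega$.

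The range of $\cC$ is the graph of $\cG$, and $\bx_*$ is the projection of $\mathbf b$ onto it. The matrix $W_0$ has norm at most $1-\lambda_-/\lambda_+$ on this graph and is the identity on its orthogonal complement. The claim follows from $\bx_i=\mathbf b-W_\omega^i\mathbf b$.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have shown that a collocated wave control problem can be solved with about $\frac4{\pi^2}\ln n\ln\frac1\epsilon$ damped simulations, for any medium, spatial mesh, control set and regularization parameter. In the sense of \eqref{eq:main}, no method in the class of Definition \ref{def:method} does better. With $\mathcal O(\log n)$ dampers, the convergence rate is independent of all parameters, and the total cost for explicit schemes is nearly linear. All statements concern exact arithmetic, and we have not carried out numerical experiments. Three questions lie outside our results.
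\begin{itemize}
\item The lower bound is a worst case over collocated problems, for methods that reach the equation only through its control and observation. It does not exclude faster methods for $B=I_m$, or methods that use the spatial matrices directly.
\item The nearly linear operation count uses time stepping, whereas the PinT version needs complex-shifted spatial solves. We do not obtain nearly linear work and polylogarithmic parallel depth at once.
\item When the control and observation sets differ, the positivity in Lemma \ref{lem:passive} fails and our analysis does not apply.
\end{itemize}

\end{document}
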